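\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ob}{ob}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\KH}{\mathcal{H}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Lotimes}{\otimes^{\mathbf L}}

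\title{Non-extremal canonical modules without Gorenstein deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Cohen--Macaulay local rings whose canonical module has curvature $3$, whose residue field has arbitrarily large curvature, and which have no nontrivial embedded Gorenstein deformation. This gives a negative answer to a question of Jorgensen and Leuschke. The rings can be chosen Artinian over any field, or normal of any dimension at least two in characteristic zero. The gap between the two curvatures is not explained by a Gorenstein deformation of any flat extension either.
\end{abstract}

\maketitle

\section{Introduction}

The Betti numbers of the canonical module $\omega_R$ of a Cohen--Macaulay local ring $(R,\mm,k)$ measure how far $R$ is from being Gorenstein. Prompted by a question of Huneke, their growth was studied by Jorgensen and Leuschke in \cite{JL} and by Christensen, Striuli and Veliche in \cite{CSV}. The exponential rate of growth of the resolution of a finitely generated module $M$ is its curvature
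\[\curv_R M=\limsup_{n\to\infty}\sqrt[n]{\beta^R_n(M)}.\]
One always has $\curv_RM\le \curv_Rk$. Modules with the same growth as $k$ are called extremal, and Avramov exhibits many of them in \cite{Av96}.

Jorgensen and Leuschke show in \cite{JL} that the canonical module of a non-Gorenstein ring need not be extremal. The reason is a deformation. Suppose that $R=Q/I$, where $(Q,\nn,k)$ is a complete local ring and $I\subseteq\nn^2$ is a perfect Gorenstein ideal. Then $Q$ is called an embedded Gorenstein deformation of $R$, and it is nontrivial if $I\neq0$. In this situation $\omega_R$ and $\omega_Q$ have the same Betti numbers. Hence $\curv_R\omega_R\le\curv_Qk$, and the right side may be smaller than $\curv_Rk$. They ask whether such a deformation is always present.

\begin{question}[\cite{JL}]\label{question}
Let $R$ be a non-Gorenstein Cohen--Macaulay local ring with a canonical module. If $\curv_R\omega_R<\curv_Rk$, must $R$ have a nontrivial embedded Gorenstein deformation?
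\end{question}

There is an older question of the same kind: whether a nonfree module with bounded Betti numbers forces a deformation by a regular sequence. Avramov, Gasharov and Peeva answer it negatively in \cite{AGP}. A deformation by a regular sequence yields central elements in the homotopy Lie algebra of $R$, and this is the usual way to rule one out. Gorenstein deformations need not yield central elements, so Question \ref{question} calls for a different obstruction.

In this paper we show that the answer to Question \ref{question} is no. Rings are commutative and Noetherian, and a standard graded algebra over a field is regarded as a local ring by localizing at its homogeneous maximal ideal. For a field $k$ and an integer $e\ge3$, set
\[G_e=\frac{k[t_1,\dots,t_e]}{(t_it_j-\delta_{i+j,e+1}\,t_1t_e\mid 1\le i,j\le e)}\qquad\text{and}\qquad \rho_e=\frac{e+\sqrt{e^2-4}}{2}.\]
Note that $\rho_e>e-1$. Our first result is proved in Section \ref{main}.

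\begin{theorem*}[A]
Let $k$ be a field, let $e\ge4$, and set
\[R=G_e[x,y,z]/(x^2-t_1y,\ y^2-t_2z,\ xy,\ xz,\ yz,\ z^2).\]
Then $\curv_R\omega_R=3<\rho_e=\curv_Rk$, and $R$ has no nontrivial embedded Gorenstein deformation.
\end{theorem*}

For $e=4$ this ring has length $24$ and embedding dimension $7$. Letting $e$ grow, we see that no positive upper bound on the ratio of the two curvatures forces a deformation. Normality does not force one either, as we show in Section \ref{normal}.

\begin{theorem*}[B]
Let $k$ be an algebraically closed field of characteristic zero, let $e\ge4$, and let $d\ge2$. There is a standard graded normal Cohen--Macaulay domain $R$ of dimension $d$ over $k$ such that $\curv_R\omega_R=3$, $\curv_Rk=\rho_e$, and $R$ has no nontrivial embedded Gorenstein deformation.
\end{theorem*}

One might hope to repair the question by first passing to a flat extension, as is done in the theory of complete intersection dimension. The next result excludes this.

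\begin{theorem*}[C]
The rings $R$ constructed for Theorems A and B have the following property. If $R\to S$ is a flat local homomorphism and $Q\to S$ is a Gorenstein local homomorphism, then the residue field of $Q$ has curvature at least $\curv_Rk$.
\end{theorem*}

All three results follow from Theorem \ref{engine}. It concerns graded algebras which are free over $G_e$ on $1$ and some linear forms. Such an algebra has a nontrivial embedded Gorenstein deformation exactly when its multiplication table lifts to an associative one over $k[t_1,\dots,t_e]$. The link between the two conditions is that the first two matrices in the resolution of the canonical module detect the failure of associativity.

Sections \ref{prelim} and \ref{short} collect what we need about Gorenstein homomorphisms and about the rings $G_e$. In Section \ref{obstruction} we attach to a local ring a subspace of its first Koszul homology which must lift to every Gorenstein deformation. Section \ref{covers} finds elements of this subspace for our algebras. Section \ref{main} contains the main theorem and Theorem A, and the last section uses quadruple covers of elliptic curves to complete the proofs of Theorems B and C.

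\section{Curvature Preliminaries}\label{prelim}

Let $(R,\mm,k)$ be a local ring. We write $\PP^R_M(t)=\sum_n\beta^R_n(M)t^n$ for the Poincar\'e series of a finitely generated module $M$. The inequality
\begin{equation}\label{extremal}
\curv_RM\le\curv_Rk
\end{equation}
is \cite[Proposition 4.2.4]{Av98}. A complex $F$ of finitely generated free modules is minimal if $\partial F\subseteq\mm F$.

\begin{lemma}\label{flat}
Let $(G,\mm_G,k)\to(R,\mm,\ell)$ be a flat local homomorphism, and set $\overline R=R/\mm_GR$.
\begin{enumerate}
\item If $M$ is a finitely generated $R$-module which is flat over $G$, then the minimal free resolution of $M$ reduces modulo $\mm_G$ to that of $M/\mm_GM$ over $\overline R$.
\item We have $\curv_Gk\le\curv_R\ell\le\max\{\curv_Gk,\curv_{\overline R}\ell\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $\Tor^G_{>0}(M,k)=0$. By flatness, $\PP^R_{\overline R}=\PP^G_k$, so the first inequality in (2) follows from \eqref{extremal}. The spectral sequence
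\[\Tor^{\overline R}_p(\Tor^R_q(\ell,\overline R),\ell)\Rightarrow\Tor^R_{p+q}(\ell,\ell)\]
bounds $\PP^R_\ell$ coefficientwise by $\PP^G_k\,\PP^{\overline R}_\ell$, which gives the second.
\end{proof}

By \cite{AFH}, for every local homomorphism $Q\to R$ the map to the completion has a Cohen factorization $Q\to Q'\to\widehat R$. This means that $Q'$ is a complete local ring, the first map is flat with regular closed fiber, and the second is surjective. By Lemma \ref{flat}, the residue fields of $Q$ and $Q'$ have the same curvature. The following class of maps is due to Avramov and Foxby; see \cite{AF,AFH}.

\begin{definition}
A surjection of local rings $Q\to R$ is \emph{Gorenstein} if $\pd_QR<\infty$ and $\RHom_Q(R,Q)$ is isomorphic to a shift of $R$. An arbitrary local homomorphism is Gorenstein if the surjection in some Cohen factorization is. An \emph{embedded Gorenstein deformation} of $R$ is a Gorenstein surjection from a local ring $(Q,\nn)$ onto $R$ or $\widehat R$ whose kernel lies in $\nn^2$. It is \emph{nontrivial} if the kernel is nonzero.
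\end{definition}

Completing a nontrivial embedded Gorenstein deformation gives another one. So to rule them out, we may assume that $Q$ is complete.

\begin{lemma}\label{gor}
Let $Q\to R$ be a Gorenstein surjection.
\begin{enumerate}
\item If $D$ is a dualizing complex for $Q$, then $R\Lotimes_QD$ is one for $R$.
\item If $\mathbf y$ is an $R$-regular sequence, then $Q\to R/(\mathbf y)$ is Gorenstein.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $\RHom_Q(R,D)$ is dualizing for $R$. It is isomorphic to $\RHom_Q(R,Q)\Lotimes_QD$ because $\pd_QR$ is finite. This proves (1). For (2), note that $\pd_QR/(\mathbf y)$ is finite and that
\[\RHom_Q(R/(\mathbf y),Q)\simeq\RHom_R(R/(\mathbf y),\RHom_Q(R,Q)).\qedhere\]
\end{proof}

\section{Preliminaries: Short Gorenstein Rings}\label{short}

Fix a field $k$ and $e\ge3$. Write $G=G_e=P_0/J_0$ with $P_0=k[t_1,\dots,t_e]$. In $G$ we have $t_it_j=\delta_{i+j,e+1}t_1t_e$ with $t_1t_e\ne0$, and every monomial of degree three vanishes. So $G$ is Gorenstein with Hilbert series $1+et+t^2$. The next lemma goes back to Sj\"odin \cite{Sj}; see also \cite{AIS}. We recall its proof.

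\begin{lemma}\label{linear}
Let $M$ be a finitely generated $G$-module which is not free. Then a high syzygy of $M$ has a minimal free resolution whose matrices consist of linear forms, and $\curv_GM=\rho_e$.
\end{lemma}
\begin{proof}
Since $G$ is self-injective, the syzygy operator $\Omega$ permutes the isomorphism classes of nonfree indecomposable modules. As $G$ is not a hypersurface, $k$ is not periodic. So $k$ is a direct summand of $\Omega^nM$ for only finitely many $n$. Let $N=\Omega^nM$, where $n\ge1$ is larger than all of these.

We have $N\ne0$ and $\mm_G^2N=0$. Hence $N=G^a/Z$ with $\mm_G^2G^a\subseteq Z\subseteq\mm_GG^a$, and $Z$ is graded. A minimal generator of $Z$ of degree two would lie in the socle and split off a copy of $k$. Thus $Z$ is generated in degree one, and by induction the resolution of $N$ is linear. It follows that
\[\PP^G_N(t)=\frac{a-bt}{1-et+t^2},\qquad\text{where } b=\dim_k\mm_GN.\]
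The roots $\rho_e^{\pm1}$ of the denominator are irrational, so neither cancels.
\end{proof}

Let $\chi$ be a nonzero linear functional on the space of quadrics $(J_0)_2$. Let $G_\chi$ be the quotient of $P_0$ by $\ker\chi$ and all forms of degree three. The kernel of $G_\chi\to G$ is spanned by a socle element $\ep$, normalized so that each $f\in(J_0)_2$ has image $\chi(f)\ep$.

Let $F$ be a complex of finitely generated free $G$-modules. As in the construction of Eisenbud's operators in \cite{Ei}, lift its differential to a map $\widetilde\partial$ of free $G_\chi$-modules, and write $\widetilde\partial^2=\ep\theta$. Then $\theta$ is a chain endomorphism of $F\otimes_Gk$ of degree $-2$. Replacing $\widetilde\partial$ by $\widetilde\partial+\ep\eta$ adds $\partial\eta+\eta\partial$ to $\theta$. So the induced operator $\theta_\chi$ on $\HH(F\otimes_Gk)$ does not depend on the lift, and it is compatible with isomorphisms and direct sums of complexes.

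\begin{prop}\label{square}
Let $F$ be a bounded below complex of finitely generated free $G$-modules. Suppose that $\HH(F)$ is bounded and $\HH(F\otimes_Gk)$ is not. Then the following hold.
\begin{enumerate}
\item We have $\limsup_n\sqrt[n]{\dim_k\HH_n(F\otimes_Gk)}=\rho_e$.
\item For every $\chi\ne0$, we have $\theta_\chi^2\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
After removing a contractible summand, $F$ is minimal. For $n\gg0$, the truncation $F_{\ge n}$ is then the minimal resolution of a nonfree module. Lemma \ref{linear} gives (1). It also lets us assume that the differential of $F_{\ge n}$ is $\sum_it_iA_i$, where the $A_i$ are operators of degree $-1$ on $W=F_{\ge n}\otimes_Gk$.

Extend $\chi$ to all quadrics by setting $\chi(t_1t_e)=0$. In the free associative algebra $k\langle\tau_1,\dots,\tau_e\rangle$, put
\[f=\sum_i\tau_i\tau_{e+1-i},\qquad u=\sum_{i,j}\chi(t_it_j)\tau_i\tau_j.\]
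Let $\tau_i$ act on $W$ by $A_i$. Then $f$ acts by zero since $\partial^2=0$, and $u$ acts by $\theta_\chi$. Suppose that $\theta_\chi^2=0$. Then $W$ is a module over $U=k\langle\tau_1,\dots,\tau_e\rangle/(f,u^2)$. For $j>0$, no nonzero element of $W_{n+j}$ is killed by every $A_i$, because the cycles in $F_{n+j}$ lie in $\mm_GF_{n+j}$. Therefore $W_{n+j}$ embeds in $\Hom_k(U_j,W_n)$. We contradict (1) by showing that $\dim_kU_j$ has exponential growth rate less than $\rho_e$.

Order the words of each length lexicographically, with $\tau_1<\dots<\tau_e$. The leading word of $f$ is $\tau_e\tau_1$. Call a word \emph{good} if it does not contain $\tau_e\tau_1$. The element $u$ is nonzero, has symmetric coefficients, and does not involve $\tau_e\tau_1$. So its leading word is $\tau_a\tau_b$ with $a\ge b$ and $(a,b)\ne(e,1)$. Hence the leading word $w=\tau_a\tau_b\tau_a\tau_b$ of $u^2$ is good. The algebra $U$ is spanned by the good words which do not contain $w$.

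Form the directed graph whose vertices are the good words of length three and whose edges are the good words of length four. Each edge runs from its first three letters to its last three. The graph is strongly connected, since inserting $\tau_2$ between two good words gives a good word. The good words have generating function $1/(1-et+t^2)$, so the adjacency matrix has spectral radius $\rho_e$. Good words without $w$ correspond to paths which avoid the edge $w$. By the Perron--Frobenius theorem, deleting an edge from a strongly connected graph strictly lowers its spectral radius; see \cite[Theorem 4.4.7]{LM}. This completes the proof.
\end{proof}

\section{An Obstruction in Koszul Homology}\label{obstruction}

For a local ring $(R,\mm,k)$, let $K^R$ be the Koszul complex on a minimal generating set of $\mm$, and set $\KH(R)=\HH_1(K^R)$. This is a $k$-vector space. Suppose that $u$ is a row and $w$ is a column of elements of $\mm$ with $uw=0$. Choose $\sigma_i\in K_1^R$ with $\partial\sigma_i=w_i$, and let $[u|w]\in\KH(R)$ be the class of $\sum u_i\sigma_i$. It does not depend on the $\sigma_i$, since $\mm$ kills $\KH(R)$, and every class has this form.

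A local homomorphism $\ph:Q\to R$ extends to a map of Koszul complexes. The induced map $\ph_*:\KH(Q)\to\KH(R)$ sends $[u|w]$ to $[\ph(u)|\ph(w)]$. So it is independent of choices and respects composition.

If $\ph:(Q,\nn)\to R$ is surjective with kernel $I\subseteq\nn^2$, then $K^R=K^Q\otimes_QR$, and we get an exact sequence
\begin{equation}\label{coker}
\KH(Q)\xrightarrow{\ph_*}\KH(R)\to I/\nn I\to0.
\end{equation}
The second map sends $[u|w]$ to the class of $\widetilde u\widetilde w$, for any lifts $\widetilde u$ and $\widetilde w$ to $Q$. When $Q$ is regular, we use it to identify $\KH(R)$ with $I/\nn I$.

We need the following theorem of Avramov. See \cite{Av77} for flat maps, and \cite[Lemma 1.7]{Av99} in general, where $\KH(R)$ appears as the second Andr\'e--Quillen homology of the residue field over $R$.

\begin{theorem}\label{avramov}
If $\ph:Q\to R$ is a local homomorphism of finite flat dimension, then $\ph_*:\KH(Q)\to\KH(R)$ is injective.
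\end{theorem}

The next definition records the usual first order obstruction to lifting a resolution; compare \cite{ADS,Ei}.

\begin{definition}
Let $F$ be a minimal complex over $R$. Let $\ob(F)\subseteq\KH(R)$ be the span of the classes $[u|w]$, where $u$ is a row of some $\partial_n$ and $w$ is a column of $\partial_{n+1}$. If $R$ has a dualizing complex, set $\ob_R=\ob(F)$, where $F$ is its minimal free resolution.
\end{definition}

The space $\ob(F)$ does not depend on the bases. Indeed, lift $\partial^F$ through the map $K_1^R\otimes F\to\mm F$ to a map $\sigma:F\to K_1^R\otimes F$. Then $(1\otimes\partial^F)\sigma$ induces a map $F\otimes k\to\KH(R)\otimes F$ which is independent of $\sigma$, and $\ob(F)$ is the span of its coefficients. Two properties can be read off from the matrices.
\begin{enumerate}
\item[(a)] For a local homomorphism $\ph:R\to S$, the space $\ob(F\otimes_RS)$ is spanned by $\ph_*\ob(F)$.
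\item[(b)] If $F$ and $F'\ne0$ are bounded below minimal complexes, then $\ob(F)\subseteq\ob(F\otimes_RF')$.
\end{enumerate}
For (b), look at the component from $F_{n+1}\otimes F'_j$ to $F_{n-1}\otimes F'_j$, where $F'_j\neq0$.

\begin{prop}\label{transport}
The following are true.
\begin{enumerate}
\item If $\ph:Q\to S$ is a Gorenstein surjection and $Q$ is complete, then $\ob_S\subseteq\ph_*\KH(Q)$.
\item If $\psi:R\to S$ is flat and local, $R$ is Artinian, and $S$ is complete, then $\psi_*\ob_R\subseteq\ob_S$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) follows from Lemma \ref{gor}(1) and property (a).

For (2), let $D$ be a dualizing complex for $S$, chosen to be a bounded complex of injectives. By flatness its terms are injective over $R$, so they are direct sums of copies of $\omega_R$. Hence $C=\Hom_R(\omega_R,D)$ is a bounded complex of free $R$-modules, and evaluation is an isomorphism of $S$-complexes $\omega_R\otimes_RC\to D$. Also $C=\Hom_S(\omega_R\otimes_RS,D)$ has finitely generated homology over $S$.

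Let $F$ be the minimal free resolution of $\omega_R$ over $R$, and $F'$ that of $C$ over $S$. Then
\[(F\otimes_RS)\otimes_SF'\simeq F\otimes_RC\simeq D.\]
The complex on the left is minimal, so (a) and (b) give the claim.
\end{proof}

\section{Linear Covers and Their Canonical Modules}\label{covers}

Let $G=P_0/J_0$ be a standard graded $k$-algebra, where $P_0$ is a polynomial ring and $J_0$ contains no nonzero linear form.

\begin{definition}
A \emph{linear cover} of $G$ is a graded $G$-algebra $R$ with a $G$-basis $1,x_1,\dots,x_v$, where $v\ge2$ and each $x_i$ has degree one. It is \emph{unobstructed} if $R\cong\widetilde R\otimes_{P_0}G$ as graded $G$-algebras for some linear cover $\widetilde R$ of $P_0$. Otherwise it is \emph{obstructed}.
\end{definition}

A linear cover has a multiplication table
\begin{equation}\label{table}
x_ix_j=c^0_{ij}+\sum_{p=1}^vc^p_{ij}x_p.
\end{equation}
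For $p\ge1$ the $c^p_{ij}$ are uniquely determined linear forms in $P_0$. The $c^0_{ij}=c^0_{ji}$ are quadrics in $P_0$ which may be changed by elements of $(J_0)_2$. In $P=P_0[x_1,\dots,x_v]$, set
\[q_{ij}=x_ix_j-c^0_{ij}-\sum_pc^p_{ij}x_p.\]
Then $R=P/J$, where $J$ is generated by $J_0$ and the $q_{ij}$. The closed fiber is $\overline R=k[x_1,\dots,x_v]/(x_1,\dots,x_v)^2$. From now on all indices run from $1$ to $v$.

Over $P_0$, the table \eqref{table} defines a commutative unital product which need not be associative. The coefficient of $x_p$ in $(x_ix_j)x_l-x_i(x_jx_l)$ is
\[a^p_{ijl}=\delta_{pl}c^0_{ij}-\delta_{pi}c^0_{jl}+\sum_u\bigl(c^u_{ij}c^p_{ul}-c^u_{jl}c^p_{iu}\bigr)\in(J_0)_2.\]
Note that $a^p_{lji}=-a^p_{ijl}$ and $a^p_{iji}=0$.

\begin{lemma}\label{assoc}
Let $R$ be a linear cover of $G$.
\begin{enumerate}
\item If a homogeneous ideal $J_1\subseteq J_0$ contains every $a^p_{ijl}$, then \eqref{table} defines a linear cover of $P_0/J_1$.
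\item If $a^p_{ijl}\ne0$ for some $p\notin\{i,l\}$, then $R$ is obstructed.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $(x,y,z)=(xy)z-x(yz)$. Every bilinear product satisfies
\[(xy,z,w)-(x,yz,w)+(x,y,zw)=x(y,z,w)+(x,y,z)w.\]
In the situation of (1), every associator is a scalar, that is, an element of $P_0/J_1$. So $x_i(x_j,x_l,x_m)+(x_i,x_j,x_l)x_m$ is a scalar. Taking $m\ne i$ gives $(x_i,x_j,x_l)=0$, which proves (1).

If $R=\widetilde R\otimes_{P_0}G$, then the basis of $R$ lifts to a basis of $\widetilde R$ with the same linear forms $c^p_{ij}$. For $p\notin\{i,l\}$, the quadric $a^p_{ijl}$ involves only these forms. So it vanishes by the associativity of $\widetilde R$, which proves (2).
\end{proof}

For the rest of this section, $G=G_e$ and $R$ is a linear cover of $G$. Then $R$ is Artinian and $\omega_R=\Hom_G(R,G)$. Since $J$ is generated by quadrics, we identify $\KH(R)$ with $J_2$. The map $\KH(G)\to\KH(R)$ becomes the inclusion $(J_0)_2\subseteq J_2$.

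\begin{lemma}\label{curvatures}
We have $\PP^R_{\omega_R}(t)=(v-t)/(1-vt)$. Moreover, $\curv_R\omega_R=v$ and $\curv_Rk=\max\{v,\rho_e\}$.
\end{lemma}
\begin{proof}
The module $\omega_R$ is free over $G$ and reduces to $\omega_{\overline R}$. The latter has $v$ generators and first syzygy $k^{v^2-1}$, while $\PP^{\overline R}_k=1/(1-vt)$. So Lemma \ref{flat}(1) gives the Poincar\'e series. The last equality follows from \eqref{extremal}, Lemma \ref{flat}(2) and Lemma \ref{linear}.
\end{proof}

\begin{prop}\label{detect}
The quadrics $c^0_{ij}$ can be chosen so that $\ob_R$ contains every $q_{ij}$ and every $a^p_{ijl}$.
\end{prop}
\begin{proof}
Let $\ep_0,\ep_1,\dots,\ep_v$ be the $G$-basis of $\omega_R$ dual to $1,x_1,\dots,x_v$. Then
\[x_i\ep_p=\delta_{ip}\ep_0+\sum_lc^p_{il}\ep_l.\]
In a free $P$-module with basis $b_1,\dots,b_v$, set
\[b_0=x_1b_1-\sum_lc^1_{1l}b_l,\qquad r_{ip}=x_ib_p-\sum_lc^p_{il}b_l-\delta_{ip}b_0.\]
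Thus $r_{11}=0$. The map $R^v\to\omega_R$ with $b_p\mapsto\ep_p$ is a minimal free cover, and it kills every $r_{ip}$. Modulo $\mm_G$, the $r_{ip}$ with $(i,p)\ne(1,1)$ become the elements $x_ib_p-\delta_{ip}x_1b_1$. These form a $k$-basis of the first syzygy of $\omega_{\overline R}$. By Lemma \ref{flat}(1), these $r_{ip}$ are therefore the columns of a lift to $P$ of a minimal presentation matrix $\partial_1$ of $\omega_R$.

For $p\ne i$ and any $j$, expanding gives the following identity over $P$:
\[x_jr_{ip}+\sum_uc^p_{iu}r_{ju}-\sum_uc^u_{ij}r_{up}=\sum_l\bigl(\delta_{pl}q_{ij}+a^p_{ijl}\bigr)b_l.\]
Here the two sums on the left contribute $-c^p_{ij}b_0$ and $c^p_{ij}b_0$, which cancel. The right side vanishes over $R$. So the coefficients on the left form a column $w$ in $\ker\partial_1$, which is a combination of the columns of $\partial_2$. The classes $[u|w]$, for the rows $u$ of $\partial_1$, are the coefficients on the right. Hence, for any choice of the $c^0_{ij}$,
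\begin{equation}\label{inob}
\delta_{pl}q_{ij}+a^p_{ijl}\in\ob_R\qquad\text{whenever }p\ne i.
\end{equation}

Taking $l=p\ne i$ shows that each $q_{ij}$ is congruent modulo $(J_0)_2$ to an element of $\ob_R$. So we may change the $c^0_{ij}$ to arrange that every $q_{ij}$ lies in $\ob_R$. For this choice, \eqref{inob} gives $a^p_{ijl}\in\ob_R$ when $p\ne i$. By antisymmetry the same holds when $p\ne l$, and $a^p_{pjp}=0$.
\end{proof}

\section{Covers Without Gorenstein Deformations}\label{main}

In this section $G=G_e$ with $e\ge3$, and $R$ is a linear cover of $G$. We choose its table as in Proposition \ref{detect}.

\begin{theorem}\label{engine}
The ring $R$ has a nontrivial embedded Gorenstein deformation if and only if it is unobstructed. More precisely, if $R$ is obstructed, then the following hold.
\begin{enumerate}
\item If $R\to S$ is a flat local homomorphism and $Q\to S$ is a Gorenstein local homomorphism, then the residue field of $Q$ has curvature at least $\rho_e$.
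\item If $Q\to R$ is a Gorenstein surjection and $Q$ is complete, then $\KH(Q)\to\KH(R)$ is surjective.
\end{enumerate}
\end{theorem}

Both parts rest on the same lemma.

\begin{lemma}\label{infinite}
Suppose that $R$ is obstructed. Let $R\to S$ be flat and local, and let $Q\to S$ be a Gorenstein surjection with $Q$ complete. Then $\overline S=S/\mm_GS$ has infinite projective dimension over $Q$.
\end{lemma}
\begin{proof}
By Lemma \ref{assoc}(1) with $J_1=0$, some $a^p_{ijl}$ is nonzero. It is a nonzero class in $\KH(G)$, and its image in $\KH(R)$ lies in $\ob_R$. Let $\alpha$ be its image in $\KH(S)$. Since $G\to S$ is flat, Theorem \ref{avramov} gives $\alpha\ne0$. By Proposition \ref{transport}, $\alpha$ lies in $\ob_S$ and hence is the image of a nonzero class in $\KH(Q)$.

The map $G\to\overline S$ factors through $k$, so $\alpha$ maps to zero in $\KH(\overline S)$. Thus $\KH(Q)\to\KH(\overline S)$ is not injective, and Theorem \ref{avramov} gives $\pd_Q\overline S=\infty$.
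\end{proof}

\begin{proof}[Proof of Theorem \ref{engine}]
Suppose first that $R=\widetilde R\otimes_{P_0}G$ is unobstructed. The surjection $\widetilde R\to R$ is a flat base change of the Gorenstein surjection $P_0\to G$. Its kernel $J_0\widetilde R$ is nonzero and generated by quadrics. So it is a nontrivial embedded Gorenstein deformation. Now let $R$ be obstructed. By \eqref{coker} and Nakayama's lemma, (2) implies that there is no such deformation. It remains to prove (1) and (2).

For (1), a Cohen factorization lets us assume that $Q$ and $S$ are complete and that $Q\to S$ is surjective. Let $\ell$ be their residue field, let $F$ be the minimal free resolution of $\ell$ over $Q$, and set $X=F\otimes_QS$. As $\pd_QS$ is finite, $\HH(X)$ is a finite dimensional $\ell$-vector space.

Choose a coefficient field $\ell\subseteq S$. Let $k_0$ be the prime field of $k$, and let $G^0$ and $G'=\ell\otimes_{k_0}G^0$ be the rings $G_e$ formed over $k_0$ and over $\ell$. The flat map $G^0\to G\to S$ extends to a map $G'\to S$. It is flat as well, because $G'$ is Artinian and
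\[\Tor_1^{G'}(\ell,S)=\Tor_1^{G^0}(k_0,S)=0.\]
So $X$ is a bounded below complex of flat $G'$-modules with finitely generated total homology, and
\[\HH(X\otimes_{G'}\ell)=\Tor^Q(\ell,\overline S).\]
This is unbounded by Lemma \ref{infinite}. Applying Proposition \ref{square}(1) to the minimal free resolution of $X$ over $G'$, we get $\curv_Q\overline S=\rho_e$. Now (1) follows from \eqref{extremal}.

For (2), take $S=R$ and let $X=F\otimes_QR$ as before. Then $X$ is a minimal complex over $R$. It is also a complex of finitely generated free $G$-modules, and by Lemma \ref{infinite} it satisfies the hypotheses of Proposition \ref{square}.

Suppose that a nonzero functional $\chi$ on $\KH(R)=J_2$ vanishes on the image of $\KH(Q)$. Then $\chi$ vanishes on $\ob(X)$ by property (a), and on $\ob_R$ by Proposition \ref{transport}. In particular it kills every $q_{ij}$ and every $a^p_{ijl}$. Since $J_2$ is spanned by $(J_0)_2$ and the $q_{ij}$, the restriction of $\chi$ to $(J_0)_2$ is nonzero. So the ring $G_\chi$ of Section \ref{short} is defined, and by Lemma \ref{assoc}(1) the table \eqref{table} gives a linear cover $R_\chi$ of $G_\chi$.

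The kernel of $R_\chi\to R$ is $\ep R_\chi\cong\overline R$. The surjection $P\to R_\chi$ kills the $q_{ij}$ and sends $f\in(J_0)_2$ to $\chi(f)\ep$. Hence it sends any $h\in J$ to $\ep\bar h$, where $\bar h\in\overline R$ has constant term $\chi(h_2)$ and $h_2$ is the quadratic part of $h$.

Lift the matrices of $X$ to $P$, and let $\widetilde\partial$ be their images over $R_\chi$. Since $R_\chi$ is free over $G_\chi$, this lift computes $\theta_\chi$. We have $\widetilde\partial^2=\ep\theta$, where $\theta$ is an $\overline R$-linear endomorphism of $X\otimes_Gk=X\otimes_R\overline R$. The constant terms of the entries of $\theta$ are values of $\chi$ on $\ob(X)$, so they are zero. The maximal ideal of $\overline R$ has square zero, and therefore $\theta^2=0$. This contradicts Proposition \ref{square}(2).
\end{proof}

\begin{corollary}\label{lift}
Let $T$ be a local ring with a regular sequence $\mathbf y$ such that $T/(\mathbf y)$ is an obstructed linear cover of $G_e$. Then $T$ has no nontrivial embedded Gorenstein deformation, and Theorem \ref{engine}(1) holds with $T$ in place of $R$.
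\end{corollary}
\begin{proof}
Set $R=T/(\mathbf y)=\widehat T/(\mathbf y)$. Let $Q\to\widehat T$ be an embedded Gorenstein deformation with $Q$ complete. By Lemma \ref{gor}(2) and Theorem \ref{engine}(2), the composite $\KH(Q)\to\KH(\widehat T)\to\KH(R)$ is surjective. The second map is injective by Theorem \ref{avramov}, so the first is surjective. By \eqref{coker}, the deformation is trivial.

Now let $T\to S$ be flat and local, and let $Q\to S$ be Gorenstein. We may again assume that $Q$ is complete and that $Q\to S$ is surjective. The sequence $\mathbf y$ is regular on $S$. Hence $Q\to S/\mathbf yS$ is Gorenstein, $R\to S/\mathbf yS$ is flat, and Theorem \ref{engine}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
Consider the table with $x_1^2=t_1x_2$, $x_2^2=t_2x_3$, and all other products of $x_1,x_2,x_3$ equal to zero. Up to sign, its only nonzero $a^p_{ijl}$ is $a^3_{112}=t_1t_2$, which lies in $J_0$. So the table is associative over $G_e$, and the ring in Theorem A is the resulting linear cover, with $v=3$. It is obstructed by Lemma \ref{assoc}(2). Since $\rho_e>3$ for $e\ge4$, Lemma \ref{curvatures} and Theorem \ref{engine} complete the proof.
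\end{proof}

\section{Normal Domains and Quadruple Covers}\label{normal}

In this section $k$ is algebraically closed of characteristic zero. We use the classical correspondence between pairs of ternary quadratic forms and algebras of rank four, which is developed by Hahn and Miranda in \cite{HM} and by Bhargava in \cite{Bh}. We verify the part that we need.

Let $A$ and $B$ be symmetric $3\times3$ matrices over a $k$-algebra $C$. For $x,y\in C^3$, use the cross product to define
\[\mu(x,y)=\tfrac12(Ax\times By+Ay\times Bx),\qquad \mu_x=\mu(x,-).\]
Let $C(A,B)$ be the module $C\oplus C^3$, with unit $1\in C$ and with the commutative product
\[x\cdot y=\tfrac12\tr(\mu_x\mu_y)+\mu(x,y).\]
Let $\Delta(A,B)$ be the determinant of its trace form in the basis $1,x_1,x_2,x_3$, where the $x_i$ are the standard basis vectors of $C^3$.

\begin{lemma}\label{quartic}
The algebra $C(A,B)$ is associative, and $\Delta$ is an irreducible polynomial in the entries of $A$ and $B$.
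\end{lemma}
\begin{proof}
Associativity is a polynomial identity, so we may take $C=k$. Let $g\in\mathrm{GL}_3$ act on pairs by $(A,B)\mapsto(g^TAg,g^TBg)$, and let $h\in\mathrm{GL}_2$ act by linear combinations of $A$ and $B$. Together they replace $\mu(x,y)$ by $\gamma^{-1}\mu(\gamma x,\gamma y)$, where $\gamma=\det(g)\det(h)g$. So they preserve the isomorphism class of the algebra and multiply $\Delta$ by $\det(\gamma)^2$. In particular, $\Delta$ is homogeneous of degree $12$.

A general pencil of conics has four base points in general position. Thus the pair $A_0=\diag(1,0,-1)$, $B_0=\diag(0,1,-1)$ has a dense orbit. For this pair, the elements $g_i=2x_i$ satisfy $g_i^2=1$ and $g_ig_j=g_l$ whenever $\{i,j,l\}=\{1,2,3\}$. So $k(A_0,B_0)$ is the group algebra of the Klein four-group. This proves associativity, and it shows that $\Delta(A_0,B_0)\neq0$.

Let $f$ be an irreducible factor of $\Delta$, of degree $n$. Since $\mathrm{GL}_3\times\mathrm{GL}_2$ is connected, it acts on $f$ by a character $\det(g)^a\det(h)^b$. Scalar matrices give $3a=2n$ and $2b=n$. Hence $(n,a,b)=(6j,4j,3j)$ for an integer $j$. Exchanging the first two coordinates and exchanging the two matrices fixes $(A_0,B_0)$, where $f$ does not vanish. So $a+b=7j$ is even, and $12$ divides $n$. Therefore $\Delta$ is irreducible.
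\end{proof}

Fix an elliptic curve $E$ and line bundles $L_1$ and $L_2$ on $E$, each of degree at least two, such that $L=L_1\otimes L_2$ has degree $e+2$. The section ring $C=\bigoplus_{n\ge0}\HH^0(E,L^n)$ is the coordinate ring of an elliptic normal curve. It is a standard graded normal Gorenstein domain with Hilbert series $(1+et+t^2)/(1-t)^2$.

Let $\mathbb A$ be the affine space of pairs $(A,B)$ of symmetric $3\times 3$ matrices with entries in $\HH^0(E,L_1)$ and $\HH^0(E,L_2)$, respectively. For such a pair, the coefficients of $\mu$ lie in $C_1$. So the formulas above define a linear cover $C(A,B)$ of $C$ with $v=3$. It is associative by Lemma \ref{quartic}, applied over the ring of sections of all the $L_1^i\otimes L_2^j$.

\begin{prop}\label{general}
For a general pair $(A,B)\in\mathbb A$, the ring $T=C(A,B)$ is a normal Cohen--Macaulay domain. Moreover, if $\mathbf y=y_1,y_2\in C_1$ is a regular sequence on $C$, then $T/(\mathbf y)$ is an obstructed linear cover of $G_e$.
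\end{prop}
\begin{proof}
The discriminant $\Delta(A,B)$ is a section of $L^6$. Let $Z\subset\mathbb A\times E$ be its zero scheme. On an open set $V\subseteq E$ where $L_1$ and $L_2$ are trivial, evaluation gives a map $\mathbb A\times V\to k^{12}$. This map is smooth because $L_1$ and $L_2$ are globally generated. So $Z$ is a reduced divisor by Lemma \ref{quartic}. In characteristic zero, the general fiber of $Z\to\mathbb A$ is then reduced. Thus, for general $(A,B)$, the section $\Delta(A,B)$ is nonzero and has simple zeros.

It follows that $\Delta(A,B)$ has valuation at most one at each height one prime $\mathfrak p$ of $C$. The algebra $T_{\mathfrak p}$ is generically \'etale over $C_{\mathfrak p}$. Its discriminant is that of its normalization multiplied by the square of the index. Hence $T_{\mathfrak p}$ is normal. Since $T$ is finite and free over $C$, it is Cohen--Macaulay, and its height one primes lie over height one primes of $C$. By Serre's criterion $T$ is normal, and it is a domain because $T_0=k$.

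Write $C=P_0/J_0$, where now $P_0$ is the symmetric algebra on $C_1$. The condition $a^3_{112}\ne0$ in $P_0$ is open on $\mathbb A$, and we claim that it holds somewhere. Choose independent sections $s_1,s_2$ of $L_1$ and independent sections $u_1,u_2$ of $L_2$. Set $z_{ij}=s_iu_j\in C_1$, and take
\[A=\begin{pmatrix}0&s_2&s_1\\ s_2&0&0\\ s_1&0&0\end{pmatrix},\qquad B=\diag(u_1,u_2,0).\]
Then
\begin{align*}
\mu(x_1,x_1)&=z_{11}x_2-z_{21}x_3, & \mu(x_1,x_2)&=-\tfrac12z_{12}x_1,\\
\mu(x_2,x_2)&=z_{22}x_3, & \mu(x_2,x_3)&=\tfrac12z_{12}x_3.
\end{align*}
So $a^3_{112}=z_{11}z_{22}-z_{12}z_{21}$. The linear form $z_{11}$ is proportional to neither $z_{12}$ nor $z_{21}$. By unique factorization in $P_0$, this quadric is nonzero, which proves the claim.

The ring $C/(\mathbf y)$ is Gorenstein with Hilbert series $1+et+t^2$. It is determined by a nondegenerate symmetric bilinear form on $k^e$, so it is isomorphic to $G_e$. Since $\mathbf y$ is regular on $C$, the ideal $J_0\cap(\mathbf y)=\mathbf yJ_0$ contains no nonzero quadric. Hence $a^3_{112}$ remains nonzero in $P_0/(\mathbf y)$, and $T/(\mathbf y)$ is obstructed by Lemma \ref{assoc}(2).
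\end{proof}

\begin{proof}[Proof of Theorems B and C]
Let $T$ be as in Proposition \ref{general}, and let $R$ be a polynomial ring in $d-2$ variables over $T$. Then $R$ is a standard graded normal Cohen--Macaulay domain of dimension $d$. The sequence $\mathbf y$ and the new variables form a regular sequence of linear forms, and the quotient by it is an obstructed linear cover of $G_e$ with $v=3$.

Factoring out this sequence preserves the Betti numbers of the canonical module and divides the Poincar\'e series of $k$ by $(1+t)^d$. So Lemma \ref{curvatures} gives $\curv_R\omega_R=3$ and $\curv_Rk=\rho_e$. Corollary \ref{lift} now yields Theorem B, as well as Theorem C for these rings. For the rings of Theorem A, Theorem C is Theorem \ref{engine}(1).
\end{proof}

\end{document}
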